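\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\bbk}{\Bbbk}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\sfD}{\mathsf{D}}
\newcommand{\sfE}{\mathsf{E}}
\newcommand{\frakS}{\mathfrak{S}}
\newcommand{\frakA}{\mathfrak{A}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\Mcub}{\mathcal{M}_{\mathrm{cub}}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\PSU}{\operatorname{PSU}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}

\title{Automorphisms of cubic surfaces via tritangent planes}
\author{Claude}
\date{Autonomous unpublished manuscript}

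\begin{abstract}
We give a short proof of the theorem of Dolgachev and Duncan that
determines, in every characteristic, the automorphism groups of smooth
cubic surfaces and their strata in the moduli space.
Apart from three exceptional cases, the automorphism group preserves a
tritangent plane.
The stabilizer of a tritangent plane can be read off from an affine
equation, and the same stabilizers determine the exceptional groups by
counting.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Fix an algebraically closed field $\bbk$, with no restriction on its
characteristic $p$, and a smooth cubic surface $X\subset\bbP^3$ over
$\bbk$.
This paper gives an elementary determination of the group $\Aut(X)$.

For $p=0$ the problem goes back to Kantor, Wiman and
Segre~\cite{Segre}.
Their lists were corrected by Hosoh~\cite{Hosoh} with the help of a
computer, and a proof by hand is given in \cite[\S9.5]{CAG}.
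Dolgachev and Duncan~\cite{DD} solved the problem for all $p$.
Later work, such as \cite{DM,Kaneko,Vikulova}, builds on their theorem,
and we know of no other proof that covers every characteristic.

To state the theorem, regard $\Aut(X)$ as a subgroup of the Weyl group
$W(\sfE_6)$ through its action on the $27$ lines.
The conjugacy classes of $W(\sfE_6)$ carry their names from the
Atlas~\cite{ATLAS}.
The \emph{stratum} of a class is the locus, in the coarse moduli space
$\Mcub$, of surfaces that have an automorphism in that class.

\begin{thm}[{\cite[Theorem 1.1]{DD}}]\label{thm:main}
The group $\Aut(X)$ is among those listed for the characteristic $p$ in
Table~\ref{tbl:main}.
A stratum named in the table is empty if $p$ is not listed for it.
Otherwise it is irreducible, it has the indicated dimension and
coincidences with other strata, and its general member has the indicated
automorphism group.
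In particular, every group in the table occurs.
\end{thm}

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{|c|c|c|cc|}
\hline
Name & dim & $p$ & $\Aut(X)$ & Order\\
\hline
1A & 4 & any & $1$ & 1\\ \hline
2A & 3 & any & $2$ & 2\\ \hline
2B & 2 & $\ne2$ & $2^2$ & 4\\
 & & 2 & $2^4$ & 16\\ \hline
3A & 1 & any & $\calH_3(3)\rtimes2$ & 54\\ \hline
3C & 0 & $\ne2,3$ & $3^3\rtimes\frakS_4$ & 648\\
 & & 2 & $\PSU_4(2)$ & 25920\\ \hline
3D & 2 & any & $\frakS_3$ & 6\\ \hline
4A & 1 & $\ne2$ & $4$ & 4\\
 & & 2 & $2^3\rtimes\frakS_4$ & 192\\ \hline
4B & 1 & $\ne2$ & $\frakS_4$ & 24\\
 & & 2 & \multicolumn{2}{c|}{equal to 4A}\\ \hline
5A & 0 & $\ne2,5$ & $\frakS_5$ & 120\\
 & & 2 & \multicolumn{2}{c|}{equal to 3C}\\ \hline
6E & 1 & $\ne2$ & $\frakS_3\times\frakS_2$ & 12\\
 & & 2 & \multicolumn{2}{c|}{equal to 4A}\\ \hline
8A & 0 & $\ne2,3$ & $8$ & 8\\
 & & 3 & $\calH_3(3)\rtimes8$ & 216\\ \hline
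12A & 0 & $\ne2,3$ & $\calH_3(3)\rtimes4$ & 108\\
 & & 3 & \multicolumn{2}{c|}{equal to 8A}\\
 & & 2 & \multicolumn{2}{c|}{equal to 3C}\\ \hline
\end{tabular}
\medskip
\caption{The strata and their groups.}
\label{tbl:main}
\end{table}

The proof in \cite{DD} first classifies the automorphisms of quartic del
Pezzo surfaces.
It then finds matrices and equations for the conjugacy classes one at a
time, and enumerates the configurations of Eckardt points.
It separates the strata with the help of Sylvester's normal form and its
substitutes in small characteristic.
The proof below needs none of these steps.
Its inputs are the description of $X$ as a blow-up of the plane, the list
of conjugacy classes of $W(\sfE_6)$, and elementary group theory.

\subsection{Tritangent planes}

The starting point is a consequence of Sylow's theorems: \emph{if
$\Aut(X)$ has no element of class 3A, 3C or 5A, then it preserves a
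tritangent plane} (Proposition~\ref{prop:invariant}).

Send a tritangent plane to infinity.
If its three lines form a triangle, the surface becomes
\[
xyz+x^2+y^2+z^2+ax+by+cz+d=0,
\]
and the stabilizer of the plane is the stabilizer of a vector in a
representation of $\frakS_4$ or $\frakS_3$.
If the lines are concurrent and $p\ne2$, the surface becomes
\[
z^2=x_1x_2x_3+b_1x_1+b_2x_2+d,\qquad x_1+x_2+x_3=a,
\]
and the stabilizer only permutes and rescales the coordinates.
Characteristic $2$ needs one further short computation.
In these equations the strata are cut out by linear conditions.

Each of the classes 3C and 5A occurs on at most one surface.
For these two surfaces, and for those of class 3A, we find the group by
counting the orbit of a tritangent plane whose stabilizer is already
known.

\subsection{Sources of the ingredients}

The first equation above is Fricke's cubic.
Over $\mathbb{C}$, the reduction to it is
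\cite[Theorem 1]{GT}, and its linear symmetries are found in
\cite[\S3.1]{CL}; see also \cite{CPS}.
The second equation is a familiar form of the versal deformation of the
$\sfD_4$ singularity.
Studying the moduli of cubic surfaces relative to one tritangent plane
goes back to Cayley and to Naruki~\cite{Naruki}.
The involutions attached to tritangent planes and to Eckardt points are
classical \cite{Segre,CAG}.

Several smaller arguments also appear in \cite{DD}: the observation in
Lemma~\ref{lem:plane}, the count of Eckardt points on a line, the use of
plane models for elements of order $3$ and $5$, the Hermitian form
behind the Fermat surface, and the equations we use for the Clebsch
surface.
We prove all of these where they are needed.
Our contribution is the reduction of the whole theorem, in every
characteristic, to the stabilizers of tritangent planes.
The other results of \cite{DD}, on rationality and on lifting, are not
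treated here.

\subsection{Structure of the paper}

Section~\ref{sec:prelim} collects facts about the $27$ lines, and
Section~\ref{sec:invariant} produces the invariant plane.
The two kinds of stabilizer are computed in Sections~\ref{sec:triangle}
and~\ref{sec:Eckardt}.
Section~\ref{sec:odd} treats the classes of order $3$ and $5$, and
Section~\ref{sec:proof} assembles the proof of Theorem~\ref{thm:main}.

\section{Preliminaries}
\label{sec:prelim}

We write $G=\Aut(X)$ and $W=W(\sfE_6)$, and $K$ for the canonical class.
We fix a root $\omega\in\bbk$ of $\omega^2+\omega+1$.
Thus $\omega=1$ exactly when $p=3$.

The following facts hold in every characteristic; see
\cite[\S V.4]{Hartshorne} and \cite[Chapter IV]{Manin}.
The embedding of $X$ is anticanonical, so $G\subset\PGL_4(\bbk)$.
The smooth cubic surfaces are the blow-ups of $\bbP^2$ at six points
$p_1,\dots,p_6$, with no three on a line and not all on a conic.
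Any six skew lines of $X$ can serve as the exceptional curves
$E_1,\dots,E_6$.
The other $21$ lines are the transforms $F_{ij}$ of the lines
$\overline{p_ip_j}$ and the transforms of the conics through five of the
points.
The lines generate $\Pic(X)$.
The group of isometries of $\Pic(X)$ fixing $K$ is $W$, of order
$51840=2^7\cdot3^4\cdot5$.
An automorphism acting trivially on $\Pic(X)$ descends to $\bbP^2$ and
fixes every $p_i$, so $G\subset W$.

A \emph{tritangent plane} is a plane that cuts $X$ in three lines.
There are $45$ of them, five through each line, and they correspond to
the triples of lines with sum $-K$.
A line of $X$ outside a tritangent plane $T$ meets exactly one of the
lines of $T$.
We call $T$ a \emph{triangle} if its lines have no common point, and an
\emph{Eckardt plane} otherwise.
An Eckardt plane is the tangent plane of $X$ at the common point, its
\emph{Eckardt point}.
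The stabilizer of $T$ in $G$ is denoted by $G_T$.

\subsection{Group theoretic notation}

As in \cite{DD}, $n$ denotes a cyclic group, $n^m$ its $m$th power, and
$\calH_3(3)$ the Heisenberg group over $\bbF_3$.
The last is the only non-abelian group of order $27$ and exponent $3$.
The group $2^3\rtimes\frakS_4$ is the Weyl group $W(\sfD_4)$.
A \emph{Young subgroup} of $\frakS_n$ is the stabilizer of an $n$-tuple;
it is a product of symmetric groups.
We will use Burnside's theorem that a cyclic Sylow $2$-subgroup of a
finite group has a normal complement.

\subsection{Conjugacy classes}

We take three facts from the list of conjugacy classes of $W$
\cite{Carter,ATLAS}.
Traces, determinants and characteristic polynomials refer to the rank
$6$ lattice $K^\perp$, and $\Phi_n$ is the $n$th cyclotomic polynomial.

\begin{enumerate}
\item[(W1)] A class is determined by its characteristic polynomial.
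The non-trivial classes in Table~\ref{tbl:main} are
\[
\begin{array}{llll}
\text{2A}:\Phi_1^2\Phi_2^4, & \text{2B}:\Phi_1^4\Phi_2^2, &
\text{3A}:\Phi_3^3, & \text{3C}:\Phi_1^4\Phi_3,\\[2pt]
\text{3D}:\Phi_1^2\Phi_3^2, & \text{4A}:\Phi_1^2\Phi_4^2, &
\text{4B}:\Phi_1^2\Phi_2^2\Phi_4, & \text{5A}:\Phi_1^2\Phi_5,\\[2pt]
\text{6E}:\Phi_2^2\Phi_3\Phi_6, & \text{8A}:\Phi_1\Phi_2\Phi_8, &
\text{12A}:\Phi_3\Phi_{12}. &
\end{array}
\]
\item[(W2)] An element of prime order outside 2A and 3A is conjugate to
a permutation of $E_1,\dots,E_6$.
The permutations $(123)$, $(123)(456)$ and $(12345)$ have classes 3C, 3D
and 5A.
Every element of order $8$ has class 8A, and the cube of every element
of order $9$ has class 3A.
\item[(W3)] The class 4A consists of the elements with square in 2A.
The class 4B consists of those with determinant $1$ and square in 2B.
The class 6E consists of those with square in 3D and cube in 2A.
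The class 12A consists of those of order $12$ with fourth power in 3A.
\end{enumerate}

\begin{lem}\label{lem:three}
The elements of order $3$ in $W$ have the following properties.
\begin{enumerate}
\item[(a)] An element of class 3A has nine orbits on the lines, and each
orbit spans a tritangent plane.
\item[(b)] An element of class 3D has nine orbits on the lines.
Three of them span tritangent planes, and six consist of three skew
lines.
\item[(c)] An element of order $3$ preserves a line if and only if it
has class 3C.
\item[(d)] Every subgroup of order $9$ contains an element of class 3A
or 3C.
\end{enumerate}
\end{lem}

\begin{proof}
If $g$ has class 3A, then $1+g+g^2$ vanishes on $K^\perp$.
Applying it to $3\ell+K$, for a line $\ell$, gives
$\ell+g\ell+g^2\ell=-K$.
This proves (a).
Part (b) is seen on the permutation $(123)(456)$: the coplanar orbits
are those of $F_{14}$, $F_{15}$ and $F_{16}$.
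Part (c) follows, since $(123)$ preserves $E_4$.
In a counterexample to (d), all non-trivial elements would have class 3D
by (W2), and hence trace $0$.
The space of invariants would then have dimension $6/9$.
\end{proof}

\begin{lem}\label{lem:plane}
If $g\in G$ has order $2$ or $3$ and fixes a plane of $\bbP^3$
pointwise, then $g$ has class 2A or 3A.
\end{lem}

\begin{proof}
Every line meets the fixed plane, so no line is disjoint from its image.
Now apply (W2).
\end{proof}

\subsection{Reflections}

For a tritangent plane $T$, let $\tau_T$ be the isometry of
$\Pic(X)\otimes\bbQ$ that is $1$ on the span of the lines of $T$ and
$-1$ on the orthogonal complement.

\begin{lem}\label{lem:tau}
The isometries $\tau_T$ have the following properties.
\begin{enumerate}
\item[(a)] If $\ell\subset T$, and $\ell,n,n'$ are the lines of another
tritangent plane, then $\tau_T$ interchanges $n$ and $n'$.
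The map $T\mapsto\tau_T$ is a $W$-equivariant bijection from the
tritangent planes to the class 2A.
\item[(b)] The five $\tau_T$ for which $T$ contains a given line $\ell$
generate a group $2^4$.
Their product is $1$, and the product of any two has class 2B.
\item[(c)] If $T$ and $T'$ share no line of $X$, then
$\tau_T(T')=\tau_{T'}(T)$, and $\tau_T\tau_{T'}$ has class 3D.
\end{enumerate}
\end{lem}

\begin{proof}
(a) The class $n+n'=-K-\ell$ lies in the span of the lines of $T$, and
$n-n'$ is orthogonal to them.
So $\tau_T$ interchanges $n$ and $n'$.
It therefore permutes the $27$ lines, fixing only those of $T$, and lies
in $W$.
Its class is 2A by (W1), and $w\tau_Tw^{-1}=\tau_{w(T)}$ for $w\in W$.

(b) Let $\ell,n_i,n_i'$ be the lines of the $i$th plane.
The five vectors $n_i-n_i'$ have square $-4$ and are orthogonal to each
other and to $K$ and $\ell$.
With $K$ and $\ell$ they form a basis of $\Pic(X)\otimes\bbQ$.
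The $i$th involution negates the four vectors $n_j-n_j'$ with $j\ne i$
and fixes the other basis vectors.
All the claims follow.

(c) Number the lines $\ell_i$ of $T$ and $\ell_i'$ of $T'$ so that
$\ell_i$ meets $\ell_i'$, and let $\ell_i''$ be the third line in their
plane.
By (a), both $\tau_T(T')$ and $\tau_{T'}(T)$ consist of the $\ell_i''$.
Hence $\tau_T\tau_{T'}\tau_T=\tau_{T'}\tau_T\tau_{T'}$, and
$g=\tau_T\tau_{T'}$ has order $3$.
It permutes $\ell_1,\ell_1',\ell_1''$ cyclically.
Every other line meets exactly one of these three, so $g$ preserves no
line and is not of class 3C.
The $(-1)$-eigenspaces of $\tau_T$ and $\tau_{T'}$ have rank $4$ in
$K^\perp$, so they intersect non-trivially.
Thus $g$ has the eigenvalue $1$ and is not of class 3A.
\end{proof}

We call an element of $G$ of class 2A a \emph{reflection}.
By the lemma, a product of two distinct reflections has class 2B if they
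commute and class 3D if they do not.

\section{Invariant tritangent planes}
\label{sec:invariant}

\begin{prop}\label{prop:invariant}
If $G$ has no element of class 3A, 3C or 5A, then $G=G_T$ for some
tritangent plane $T$.
\end{prop}

\begin{proof}
The order of $G$ is not divisible by $5$, nor by $9$
(Lemma~\ref{lem:three}(d)).
So a Sylow $2$-subgroup $P$ has index $1$ or $3$.
Since $45$ and $27$ are odd, $P$ preserves a tritangent plane and a line
$\ell$.
We may therefore assume that $G=\langle g\rangle P$ with $g$ of class
3D.

The $G$-orbit of $\ell$ is $\{\ell,g\ell,g^2\ell\}$.
If it spans a tritangent plane, we are done.
Otherwise it consists of three skew lines.
Contracting them gives a del Pezzo surface of degree $6$, whose Picard
group is generated by a hexagon of exceptional curves.
So $G$ embeds in the product of $\frakS_3$ and the symmetry group of a
hexagon.
This product has a normal Sylow $3$-subgroup, and hence
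$\langle g\rangle$ is normal in $G$.
By Lemma~\ref{lem:three}(b), $g$ preserves exactly three tritangent
planes.
The $2$-group $P$ permutes them, so it preserves one.
\end{proof}

\section{Triangles}
\label{sec:triangle}

Let $\Sigma$ be the group of linear maps of $\bbk^3$ that permute the
coordinates and change an even number of signs.
If $p=2$, then $\Sigma=\frakS_3$.
If $p\ne2$, then $\Sigma\cong\frakS_4$ through its action on the four
forms
\begin{equation}\label{eq:four}
x+y+z,\quad x-y-z,\quad -x+y-z,\quad -x-y+z.
\end{equation}
In both cases the transpositions are the conjugates of
$(x,y,z)\mapsto(y,x,z)$.

\begin{prop}\label{prop:triangle}
Let $T$ be a triangle.
In suitable affine coordinates on $\bbP^3\setminus T$, unique up to
$\Sigma$, the equation of $X$ is
\begin{equation}\label{eq:triangle}
xyz+x^2+y^2+z^2+ax+by+cz+d=0.
\end{equation}
The group $G_T$ is a Young subgroup of $\Sigma$.
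Thus it is $1$, $2$ or $\frakS_3$, or, only when $p\ne2$, $2^2$ or
$\frakS_4$.
Its transpositions, double transpositions, $3$-cycles and $4$-cycles
have classes 2A, 2B, 3D and 4B respectively.
Moreover $\tau_T\notin G$.
\end{prop}

\begin{proof}
Choose coordinates in which the cubic part of the equation is $xyz$.
A unique translation removes the terms $xy$, $yz$ and $zx$.
The coefficients of $x^2,y^2,z^2$ are non-zero, because $X$ is smooth at
the vertices of the triangle.
Write them as $A^2,B^2,C^2$.
Substituting $(BCx,ACy,ABz)$ for $(x,y,z)$ and dividing by $(ABC)^2$
gives \eqref{eq:triangle}.

Consider an affine map taking one such equation to a multiple of
another.
Its linear part is monomial.
Its translation part is zero, since no mixed quadratic term appears.
The non-zero entries of its matrix satisfy
$\alpha^2=\beta^2=\gamma^2=\alpha\beta\gamma$, so they are signs with
product $1$.
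Hence the map lies in $\Sigma$, and $G_T$ is the stabilizer of
$ax+by+cz$ in $\Sigma$.

For $p=2$ this stabilizer is visibly a Young subgroup.
It is one for $p\ne2$ as well, because a linear form is uniquely a
combination of the forms \eqref{eq:four} with coefficients of sum zero.
The transpositions in $G_T$ are reflections by Lemma~\ref{lem:plane}.
The classes of the other elements then follow from Lemma~\ref{lem:tau}
and (W3).
Finally, each transposition interchanges two lines of $T$, so none is
equal to $\tau_T$.
\end{proof}

\section{Eckardt planes}
\label{sec:Eckardt}

In this section $T$ is an Eckardt plane, with lines
$\ell_1,\ell_2,\ell_3$ and Eckardt point $e$.
Let $U$ be the plane $u_1+u_2+u_3=0$ in $\bbk^3$, on which $\frakS_3$
acts by permuting the coordinates.
Identify $\bbP^3\setminus T$ with $U\times\bbk$, with last coordinate
$z$, so that $\ell_i$ is the line at infinity of the plane $u_i=0$.
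Then $e$ is the point at infinity of the $z$-axis.
Since $X$ is smooth at $e$, the monomial $z^2$ occurs in its equation.
After rescaling $z$, the equation reads
\begin{equation}\label{eq:Eckardt}
z^2+m(u)z=C(u),\qquad \deg m\le1,\qquad \deg(C-u_1u_2u_3)\le2.
\end{equation}
Conversely, every such equation defines a surface that is smooth at
infinity.

\begin{lem}\label{lem:Eckardt}
The automorphism $t\colon(u,z)\mapsto(u,-z-m(u))$ is equal to $\tau_T$.
Hence the reflections in $G$ correspond bijectively to the Eckardt
planes, and $G_T$ is the centralizer of $t$ in $G$.
If $p\ne2$, there are at most $18$ Eckardt planes, and so
$|G|\le18\,|G_T|$.
\end{lem}

\begin{proof}
The map $t$ preserves every line and plane through $e$.
Let $\ell_i,n,n'$ be the lines of a tritangent plane other than $T$.
Neither $n$ nor $n'$ passes through $e$, because $T$ is the tangent
plane there.
So a general line through $e$ in this plane meets the affine surface in
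one point of $n$ and a different point of $n'$, and $t$ interchanges
these points.
Thus $t=\tau_T$ by Lemma~\ref{lem:tau}(a).
The second claim follows from the same lemma and
Proposition~\ref{prop:triangle}.

If $p\ne2$, then $t$ has exactly two fixed points on $\ell_i$.
It fixes the Eckardt point of each Eckardt plane through $\ell_i$.
So no line lies in more than two Eckardt planes, and there are at most
$27\cdot2/3=18$ of them.
\end{proof}

Let $g$ be an isomorphism between two smooth surfaces
\eqref{eq:Eckardt} that preserves the plane at infinity.
It is an affine map fixing $e$, so it has the form
$(u,z)\mapsto(\varphi(u),\nu z+h(u))$, and it multiplies the equation by
$\nu^2$.
The linear part of $\varphi$ permutes the three lines $u_i=0$.
It is therefore $\mu\sigma$, with $\mu\in\bbk^\times$ and
$\sigma\in\frakS_3$, and the cubic terms give $\mu^3=\nu^2$.
Putting $\lambda=\nu/\mu$, we obtain
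\begin{equation}\label{eq:g}
g(u,z)=\bigl(\lambda^2\sigma u+v,\ \lambda^3z+h(u)\bigr),
\qquad v\in U,\quad\deg h\le1.
\end{equation}
In particular there is a homomorphism
\[
\rho\colon G_T\to\bbk^\times\times\frakS_3,\qquad
g\mapsto(\lambda,\sigma),
\]
where $\sigma$ is the permutation that $g$ induces on the lines of $T$.

\subsection{Characteristic different from 2}

Suppose $p\ne2$, and complete the square to make $m=0$.
The products $u_2u_3$, $u_1u_3$, $u_1u_2$ are a basis of the quadratic
forms on $U$.
So there are unique constants $\alpha_i$ such that the functions
$x_i=u_i+\alpha_i$ satisfy $\deg(C-x_1x_2x_3)\le1$.
The surface is now given by
\begin{equation}\label{eq:odd}
z^2=x_1x_2x_3+f+d,\qquad x_1+x_2+x_3=a,\qquad
\text{where } f=b_1x_1+b_2x_2.
\end{equation}
An isomorphism \eqref{eq:g} between two such surfaces has $h=0$.
By the uniqueness of the $x_i$, it is
\begin{equation}\label{eq:scale}
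(x,z)\mapsto(\lambda^2\sigma x,\lambda^3z).
\end{equation}
Thus the pair $(X,T)$ determines \eqref{eq:odd} up to renumbering and
rescaling.
Moreover $\rho$ is injective, and we write the elements of $G_T$ as
pairs $(\lambda,\sigma)$.
For example, $t=(-1,1)$.

\begin{prop}\label{prop:odd}
Suppose $p\ne2$.
The group $G_T$ is given by Table~\ref{tbl:odd}, in which the conditions
are understood up to the changes \eqref{eq:scale}.
The last column lists the classes of Table~\ref{tbl:main}, other than 1A
and 2A, that meet $G_T$.
In rows $5$--$8$ the only involution in $G_T$ is $t$.
\end{prop}

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|l|c|c|l|}
\hline
Row & Conditions & $p$ & $G_T$ & Classes\\
\hline
1 & none of those below & & $2$ & \\ \hline
2 & $b_1=b_2\ne0$ & & $2^2$ & 2B\\ \hline
3 & $f=0$, $a\ne0$ & & $2\times\frakS_3$ & 2B, 3D, 6E\\ \hline
4 & $f=0$, $a=0$ & $\ne3$ & $6\times\frakS_3$ & 2B, 3A, 3C, 3D, 6E\\ \hline
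5 & $a=0$, $d\ne0$, $f=x_1-\omega x_2$ & & $6$ & 3A\\ \hline
6 & $a=d=0$, $f=x_1-\omega x_2$ & $\ne3$ & $12$ & 3A, 4A, 12A\\
 & & $3$ & $3\rtimes8$ & 3A, 4A, 8A, 12A\\ \hline
7 & $a=d=0$, $f=x_1-x_2$ & $\ne3$ & $8$ & 4A, 8A\\ \hline
8 & $a=d=0$, any other $f$ & & $4$ & 4A\\ \hline
\end{tabular}
\medskip
\caption{Stabilizers of Eckardt planes when $p\ne2$.}
\label{tbl:odd}
\end{table}

\begin{proof}
Suppose first that $a\ne0$.
Then $\lambda^2a=a$ forces $\lambda=\pm1$.
On the plane $\sum x_i=a$, the function $f+d$ is the restriction of a
unique linear form in $x_1,x_2,x_3$.
So $G_T$ is the product of $\langle t\rangle$ and a Young subgroup of
$\frakS_3$, as in rows 1--3.

Now let $a=0$, so that $f$ is a linear form on $U$.
A pair $(\lambda,\sigma)$ lies in $G_T$ exactly when
\begin{equation}\label{eq:conditions}
f\circ\sigma=\lambda^4f\qquad\text{and}\qquad d=\lambda^6d.
\end{equation}
If $f=0$, then $d\ne0$, since otherwise the origin is singular.
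Also $p\ne3$, since otherwise the point $x=(r,r,r)$, $z=0$ with $r^3=-d$
is singular.
This gives row 4.

If $f\ne0$, let $S\subset\frakS_3$ be the stabilizer of the line
$\bbk f$, and let $\chi$ be the character by which $S$ acts on it.
The first condition in \eqref{eq:conditions} says that $\sigma\in S$ and
$\lambda^4=\chi(\sigma)$.
The eigenvectors of $(12)$ are the multiples of $x_3$ and of $x_1-x_2$.
Those of $(123)$ are the multiples of $x_1-\omega^{\pm1}x_2$.
Up to renumbering and rescaling, this leaves the following cases.
\[
\renewcommand{\arraystretch}{1.15}
\begin{array}{l|c|c|c|c}
f & S & \chi & G_T\text{ if }d\ne0 & G_T\text{ if }d=0\\ \hline
\text{not an eigenvector} & 1 & 1 & 2 & 4\\
x_3 & \frakS_2 & 1 & 2^2 & \text{excluded}\\
x_1-x_2,\ p\ne3 & \frakS_2 & \text{sign} & 2 & 8\\
x_1-\omega x_2,\ p\ne3 & \frakA_3 & \text{faithful} & 6 & 12\\
x_1-x_2,\ p=3 & \frakS_3 & \text{sign} & 6 & 3\rtimes8
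\end{array}
\]
The excluded surface is $z^2=x_3(x_1x_2+1)$, which is singular at
$x=(1,-1,0)$, $z=0$.
This gives all the groups in Table~\ref{tbl:odd}.
An involution other than $t$ has $\lambda=\pm1$ and $\sigma$ a
transposition fixing $f$, so there is none in rows 5--8.

It remains to identify the classes.
An element $(1,\sigma)$ with $\sigma$ a transposition is a reflection by
Lemma~\ref{lem:plane}.
Products of these reflections and $t$ give the classes 2B, 3D and 6E in
rows 2--4.
An element $(\lambda,1)$ of order $3$ preserves the lines of $T$, so it
has class 3C.
When $a=0$, an element $(\omega^{\pm1},\sigma)$ with $\sigma$ a
$3$-cycle fixes $z$ and a non-zero vector of $U$.
It therefore fixes a plane pointwise and has class 3A.
All elements of order $3$ in rows 5 and 6 are of this kind.
Finally, every element of order $4$ in $\bbk^\times\times\frakS_3$ has
square $t$.
The last column now follows from (W2) and (W3).
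\end{proof}

\subsection{Characteristic 2}

Let $m_1$ be the linear part of the function $m$ in \eqref{eq:Eckardt}.

\begin{prop}\label{prop:two}
Suppose $p=2$.
\begin{enumerate}
\item[(a)] If $m_1$ is not a multiple of any $u_i$, then $G_T$ is cyclic
of order $2$ or $6$.
Any element of order $3$ in it fixes a plane pointwise and has class 3A.
\item[(b)] If $m_1$ is a non-zero multiple of some $u_i$, then
$G_T\cong2^4$, and $G_T$ meets the class 2B.
\item[(c)] If $m_1=0$, then $G_T$ contains a group $2^3\rtimes\frakS_4$
that meets the classes 2B, 3D, 4A, 4B and 6E, but not 3A.
Either this group is all of $G_T$, or $G_T$ has an element of class 3C.
\end{enumerate}
\end{prop}

\begin{proof}
Let $g\in G_T$ be as in \eqref{eq:g}.
Comparing the coefficients of $z$ gives
\begin{equation}\label{eq:m}
m(\lambda^2\sigma u+v)=\lambda^3m(u),\qquad\text{and hence}\qquad
m_1\circ\sigma=\lambda m_1.
\end{equation}
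If $g\in\ker\rho$, then this and the terms free of $z$ give
\begin{equation}\label{eq:kernel}
m_1(v)=0,\qquad C(u+v)+C(u)=h(h+m).
\end{equation}
When $v=0$, it follows that $h=0$ or $h=m$.
So $g\mapsto v$ identifies $\ker\rho/\langle t\rangle$ with a subgroup
$V$ of $U$.
The plane $u_i=\kappa$ is tritangent for exactly four constants
$\kappa$, and $u_i(V)$ permutes these constants by translation.
Therefore
\begin{equation}\label{eq:bound}
|u_i(V)|\le4\qquad(i=1,2,3).
\end{equation}

Note also that if $m_1\in\bbk u_i$, then $t$ fixes $\ell_i$ pointwise.
In each other tritangent plane through $\ell_i$, the two lines
interchanged by $t$ then meet $\ell_i$ at the same point.
So all five planes through $\ell_i$ are Eckardt planes.
By Lemma~\ref{lem:tau}(b), their reflections generate a subgroup $2^4$
of $G_T$ that meets 2B.

(a) Suppose that $0\ne v=(v_1,v_2,v_3)\in V$, and let $h_1$ be the
linear part of a corresponding $h$.
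Since $u_1u_2u_3=u_1^2u_2+u_1u_2^2$, the quadratic terms of
\eqref{eq:kernel} give
\[
\bigl(\sqrt{v_2}\,u_1+\sqrt{v_1}\,u_2\bigr)^2=h_1(h_1+m_1).
\]
Both factors on the right are multiples of
$\sqrt{v_2}\,u_1+\sqrt{v_1}\,u_2$, so their sum $m_1\ne0$ is one too.
Squaring the equation $m_1(v)=0$ now gives $v_1v_2v_3=0$.
Then $m_1$ has the same kernel as some $u_i$, a contradiction.
Hence $\ker\rho=\langle t\rangle$.

The only eigenvectors of a transposition are the multiples of one of the
$u_i$.
So \eqref{eq:m} shows that $\sigma\in\frakA_3$ and that $\sigma$
determines $\lambda$.
As $t$ is central, $G_T$ is cyclic of order $2$ or $6$.
An element of order $3$ has $\lambda=\omega^{\pm1}$.
Its $4\times4$ matrix is diagonalizable, with eigenvalues
$1,\lambda^3,\lambda^2\omega,\lambda^2\omega^2$.
Three of these are equal to $1$, so Lemma~\ref{lem:plane} applies.

(b) Say $m_1$ is a multiple of $u_1$.
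Then $u_1(V)=0$, so $|V|\le4$ by \eqref{eq:bound}.
By \eqref{eq:m}, $\sigma\in\langle(23)\rangle$ and $\lambda=1$.
Hence $|G_T|\le2\cdot4\cdot2$, and $G_T$ is the group $2^4$ found above.

(c) Here $m$ is a constant, which is non-zero because $t\ne1$.
So $\lambda^3=1$ by \eqref{eq:m}.
Let $H\subset G_T$ be the subgroup where $\lambda=1$.
It contains all the involutions of $G_T$.
By \eqref{eq:bound} we have $|V|\le16$, so $|H|\le2\cdot16\cdot6=192$.
Equality requires that $H$ map onto $\frakS_3$.

Let $t,s_1,s_2,s_3,s_4$ be the reflections of the five planes through
$\ell_1$, and let $s_0\ne t$ be the reflection of a plane through
$\ell_2$.
The plane of $s_0$ shares no line with the plane of $s_i$ for $i\ge1$,
since no line outside $T$ meets both $\ell_1$ and $\ell_2$.
So $s_0s_i$ has order $3$, and $s_0,s_1,s_2,s_3$ define a homomorphism
$W(\sfD_4)\to H$.
The element $-1$ of $W(\sfD_4)$ is the cube of a Coxeter element, so its
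image is
\[
(s_0s_1s_2s_3)^3=(s_0s_4t)^3=t\ne1.
\]
Every non-trivial normal subgroup of $W(\sfD_4)$ contains $-1$.
Indeed, it meets the self-centralizing normal subgroup $2^3$ of even
sign changes, and every non-trivial $\frakS_4$-stable subgroup of $2^3$
contains $-1$.
So the homomorphism is injective, and $H\cong W(\sfD_4)$.

By Lemma~\ref{lem:tau} and (W3), the elements $s_1s_2$, $s_0s_1$,
$s_1s_0s_2$ and $ts_0s_1$ have classes 2B, 3D, 4B and 6E.
Since $-1$ is a square in $W(\sfD_4)$, the group $H$ also meets 4A.
It misses 3A, because $s_0s_1$ generates a Sylow $3$-subgroup.
Finally, suppose $G_T\ne H$.
As $H$ maps onto $\frakS_3$, some $g\in G_T$ has $\rho(g)=(\omega,1)$.
A power of $g$ has order $3$ and preserves $\ell_1$, so it has class 3C.
\end{proof}

\section{Automorphisms of order 3 and 5}
\label{sec:odd}

Suppose $g\in G$ has class 3C, 3D or 5A.
By (W2), we can choose the blow-down $X\to\bbP^2$ so that $g$ descends
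to a projective transformation permuting $p_1,\dots,p_6$ as $(123)$,
$(123)(456)$ or $(12345)$.
We use this model in the next three propositions.

\subsection{Class 3C}

\begin{prop}\label{prop:3C}
The stratum 3C is empty if $p=3$.
Otherwise it consists of the Fermat surface
$y_0^3+y_1^3+y_2^3+y_3^3=0$.
If $p\ne2,3$, this surface has $G\cong3^3\rtimes\frakS_4$, and all its
Eckardt planes belong to row $4$ of Table~\ref{tbl:odd}.
If $p=2$, it has $G\cong\PSU_4(2)$, and $G$ meets the classes 5A and
12A.
\end{prop}

\begin{proof}
Take the fixed points $p_4,p_5,p_6$ as coordinate points.
Then $g$ is diagonal of order $3$, so $p\ne3$.
Its eigenvalues are distinct, because the orbit $p_1,p_2,p_3$ is not
collinear.
We may thus assume that $g=\diag(1,\omega,\omega^2)$ and $p_1=(1:1:1)$,
so $X$ is unique.
On the Fermat surface, $\diag(\omega,\omega,1,1)$ preserves the line
$y_0+y_1=y_2+y_3=0$, and so has class 3C.

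Let $p\ne2,3$.
The monomial symmetries of the Fermat surface form a group
$3^3\rtimes\frakS_4$ of order $648$, which contains reflections.
For each Eckardt plane $T$, Lemma~\ref{lem:Eckardt} and
Table~\ref{tbl:odd} give
\[
648\le|G|\le18\,|G_T|\le18\cdot36=648.
\]
So equality holds throughout.

Let $p=2$.
The Fermat equation is $\sum y_i\cdot y_i^2=0$, so it is preserved by
the unitary group of the standard Hermitian form on $\bbF_4^4$.
Hence $G$ contains $\PSU_4(2)$, which has order $25920=|W|/2$.
A unipotent $4\times4$ matrix in characteristic $2$ has order at most
$4$, so $\PGL_4(\bbk)$ has no element of order $8$.
Therefore $G\ne W$, and $G=\PSU_4(2)$.
The Coxeter generators of $W$ are conjugate, so its only subgroup of
index $2$ is the kernel of the determinant.
This kernel contains 5A and 12A.
\end{proof}

\subsection{Class 5A}

\begin{prop}\label{prop:5A}
The stratum 5A is empty if $p=5$, and is a single point otherwise.
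For $p=2$ this point is the Fermat surface.
For $p\ne2,5$ it is a surface with $G\cong\frakS_5$.
\end{prop}

\begin{proof}
The transformation $g$ preserves the smooth conic through
$p_1,\dots,p_5$, and fixes the point $p_6$ outside it.
Choose coordinates in which the conic is parametrized by $(1:s:s^2)$ and
$g$ acts on it by $s\mapsto s+1$ if $p=5$, and by $s\mapsto\zeta s$ with
$\zeta$ of order $5$ otherwise.
In the first case the only fixed point of $g$ in $\bbP^2$ is $(0:0:1)$.
It lies on the conic, so this case does not occur.
In the second case $p_6=(0:1:0)$, and after rescaling $s$ the other five
points are given by $s^5=1$.
So $X$ is unique, and for $p=2$ it is the Fermat surface by
Proposition~\ref{prop:3C}.

For $p\ne2,5$, consider the Clebsch surface
\[
\sum_iy_i=\sum_{i<j<k}y_iy_jy_k=0\qquad\text{in }\bbP^4.
\]
On the hyperplane, the $i$th partial derivative of the cubic is
$y_i^2+\sum_{j<k}y_jy_k$.
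At a singular point these five values agree, so we may take every $y_i$
to be $\pm1$.
The sum of the $y_i$ then vanishes only if $p=3$ and the point is a
permutation of $(1:1:1:1:-1)$.
The cubic has the value $-2$ there, so the surface is smooth.

Its group $G$ contains $\frakS_5$, and a transposition is a reflection
$\tau_T$ with $G_T\supset\frakS_2\times\frakS_3$.
So $T$ belongs to row 3 or row 4 of Table~\ref{tbl:odd}.
Row 4 would make $X$ the Fermat surface, whose group has order prime to
$5$.
Hence $|G|\le18\cdot12<240$, and $G=\frakS_5$.
\end{proof}

\subsection{Class 3D}

\begin{prop}\label{prop:3D}
The stratum 3D is irreducible of dimension $2$.
\end{prop}

\begin{proof}
There are coordinates, unique up to finitely many choices, in which
$p_1,p_2,p_3$ are the coordinate points and $g$ is the cyclic shift of
the coordinates.
Then $p_4$ determines $X$, and may be any point for which the six points
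are in general position.
So the stratum is the image of an open subset of $\bbP^2$.
The fibres are finite, since $X$ has only finitely many sets of six skew
lines.
The stratum is not empty, because the Fermat surface (for $p\ne3$) and
the Clebsch surface (for $p=3$) have non-commuting reflections.
\end{proof}

\subsection{Class 3A}

\begin{prop}\label{prop:3A}
Suppose that $G$ has an element $c$ of class 3A and no element of class
3C.
Then $X$ has exactly nine Eckardt planes, and $G$ permutes them
transitively.
For each of them $G_T$ is $6$, $12$ or $3\rtimes8$, and accordingly
$G\cong\calH_3(3)\rtimes n$ with $n=2$, $4$ or $8$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:three}(a), the $27$ lines are partitioned among nine
$c$-invariant tritangent planes.
These are Eckardt planes by Proposition~\ref{prop:triangle}.
If $T$ is one of them, then $c\in G_T$.
So Propositions~\ref{prop:odd} and~\ref{prop:two} show that $G_T$ is
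$6$, $12$ or $3\rtimes8$, with $\tau_T$ as its only involution.
A tenth Eckardt plane would share a line with such a $T$, and its
reflection would be a second involution in $G_T$.
So there is no tenth.

Fix $T$, and put $g_{T'}=\tau_{T'}\tau_T$ for each Eckardt plane $T'$.
By Lemma~\ref{lem:tau}(c), the elements $g_{T'}\ne1$ have class 3D, and
$g_{T'}(T)=\tau_T(T')$ runs through all nine planes.
So $G$ is transitive and $|G|=9\,|G_T|=27n$, where $n=|G_T|/3$.
A Sylow $2$-subgroup of $G_T$ is cyclic of order $n$.
By Burnside's theorem, $G=N\rtimes n$ with $|N|=27$.

The group $N$ contains $c$ and the $g_{T'}$, so it consists of the $27$
distinct elements $g_{T'}c^i$.
Since $c$ commutes with every $\tau_{T'}$, the exponent of $N$ is $3$.
Conjugation by $\tau_T$ sends $g_{T'}c^i$ to $g_{T'}^{-1}c^i$, so the
elements of $N$ that it inverts are exactly the nine $g_{T'}$.
If $N$ were abelian, these would form a subgroup, contrary to
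Lemma~\ref{lem:three}(d).
Hence $N\cong\calH_3(3)$.
\end{proof}

\section{Proof of the Main Theorem}
\label{sec:proof}

\begin{lem}\label{lem:strata}
The assertions of Theorem~\ref{thm:main} on the emptiness,
irreducibility, dimensions and coincidences of the strata are true.
\end{lem}

\begin{proof}
The stratum 1A is $\Mcub$, which is irreducible of dimension $19-15=4$.
The strata 3C, 3D and 5A were found in Section~\ref{sec:odd}.

An automorphism $g$ in one of the other eight classes preserves a
tritangent plane.
If its order is a power of $2$, this holds because $45$ is odd.
For 3A it is Lemma~\ref{lem:three}(a).
For 6E and 12A, some power of $g$ is a reflection $\tau_T$, and then
$g\in G_T$.
If the invariant plane is a triangle, then $g$ has class 2A, 2B or 4B by
Proposition~\ref{prop:triangle}, the last only when $p\ne2$.
In the first two cases $g$ commutes with a reflection, so it also
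preserves an Eckardt plane.
Thus $g$ preserves an Eckardt plane unless $p\ne2$ and $g$ has class 4B.

\emph{The case $p\ne2$.}
The class 4B does not occur in Table~\ref{tbl:odd}.
By Proposition~\ref{prop:triangle}, its stratum consists of the smooth
surfaces
\[
xyz+x^2+y^2+z^2+d=0.
\]
The critical values of the left side are $d$ and $d+4$, so the surface
is smooth for $d\ne0,-4$.
Since $(X,T)$ determines $d$, the stratum is irreducible of dimension
$1$.

By Table~\ref{tbl:odd}, each of the other seven strata consists of the
smooth surfaces \eqref{eq:odd} whose parameters $(a,b_1,b_2,d)$ lie in
the following linear subspace $\Lambda$ of $\bbk^4$.
\[
\renewcommand{\arraystretch}{1.15}
\begin{array}{c|l|c}
\text{Class} & \text{Equations of }\Lambda & \dim\Lambda-1\\ \hline
\text{2A} & \text{none} & 3\\
\text{2B} & b_1=b_2 & 2\\
\text{6E} & b_1=b_2=0 & 1\\
\text{3A} & a=0,\ b_2=-\omega b_1 & 1\\
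\text{4A} & a=d=0 & 1\\
\text{8A} & a=d=0,\ b_2=-b_1 & 0\\
\text{12A} & a=d=0,\ b_2=-\omega b_1 & 0
\end{array}
\]
Rescaling acts on the parameters with weights $(2,4,4,6)$ and preserves
each $\Lambda$.
A given surface corresponds to finitely many orbits of this action.
So the stratum is irreducible of dimension $\dim\Lambda-1$, provided
that $\Lambda$ has a smooth member.
For $p=3$ the last two subspaces are equal, because $\omega=1$.

Every $\Lambda$ contains the subspace for 6E, 8A or 12A, so it suffices
to find smooth members in these three.
The surface is smooth exactly when the affine curve $x_1x_2x_3+f+d=0$
is.
For 6E take $a=1$.
At a critical point of $x_1x_2x_3$ on the plane $\sum x_i=1$, either two
coordinates vanish or all three are equal.
There are finitely many such points, so a general $d$ gives a smooth
curve.
For 8A and 12A, the form $f\ne0$ is not proportional to any $x_i$.
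At a singular point of the curve, Euler's formula gives
$3x_1x_2x_3+f=0$, and hence $x_1x_2x_3=f=0$.
This forces $x=0$, where the curve is smooth because its linear part $f$
is non-zero.

\emph{The case $p=2$.}
The equations \eqref{eq:Eckardt} form an affine space of dimension
$3+6=9$.
The maps \eqref{eq:g} form a group of dimension $1+2+3=6$ acting on this
space.
The smooth members have finite stabilizers, and a given surface
corresponds to finitely many orbits.
By Proposition~\ref{prop:two}, the stratum 2A comes from the whole
space, 2B from the hyperplane $m_1\in\bbk u_1$, and each of 4A, 4B and
6E from the subspace $m_1=0$.
These subspaces are stable under the identity component of the group,
and they contain the smooth surface $z^2+z=u_1u_2u_3$.
So the strata are irreducible, of dimensions $3$, $2$ and $1$.

The stratum 8A is empty, since $\PGL_4(\bbk)$ has no element of order
$8$.
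By Proposition~\ref{prop:two} and (W3), an element of class 12A forces
one of class 3C.
So these two strata coincide, by Proposition~\ref{prop:3C}.

Finally, let $g$ have class 3A.
By Proposition~\ref{prop:two}, either $X$ is the Fermat surface, or
$g=\diag(1,1,1,\omega^{\pm1})$ in suitable coordinates.
In the latter case the equation of $X$ is an eigenvector of $g$ that is
not divisible by $y_3$.
In both cases, then, $X$ has an equation $y_3^3=B(y_0,y_1,y_2)$, where
$B=0$ is a smooth plane cubic.
Conversely, these surfaces lie in the stratum by Lemma~\ref{lem:plane}.
They form an irreducible family.
The curve $B=0$ determines $X$, and $X$ determines it up to finitely
many choices because $G$ is finite.
Smooth plane cubics have one modulus, so the stratum has dimension $1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We first list the groups.
There are three cases.
\begin{enumerate}
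\item If $G$ meets 3C or 5A, then $G$ is given by
Proposition~\ref{prop:3C} or~\ref{prop:5A}.
\item If $G$ meets 3A but not 3C, then $G\cong\calH_3(3)\rtimes n$ by
Proposition~\ref{prop:3A}.
Here $n=2$ unless $p\ne2$ and $X$ is the surface in row 6 of
Table~\ref{tbl:odd}.
For that surface, $n=4$ if $p\ne3$ and $n=8$ if $p=3$.
\item Otherwise $G=G_T$ for some $T$, by
Proposition~\ref{prop:invariant}.
If $p\ne2$, Propositions~\ref{prop:triangle} and~\ref{prop:odd} leave
the groups $1$, $2$, $2^2$, $\frakS_3$, $\frakS_4$,
$\frakS_3\times\frakS_2$, $4$ and, when $p\ne3$, $8$.
If $p=2$, Propositions~\ref{prop:triangle} and~\ref{prop:two} leave $1$,
$2$, $\frakS_3$, $2^4$ and $2^3\rtimes\frakS_4$.
\end{enumerate}
All these groups appear in Table~\ref{tbl:main} for the characteristic
in question.
In view of Lemma~\ref{lem:strata}, it remains to identify the group of a
general member of each stratum.

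Consider the strata of dimension $0$.
Case (1) covers 3C and 5A, and also 12A when $p=2$.
For $p\ne2$, the 12A surface has an Eckardt plane in row 6.
By Proposition~\ref{prop:3C} it is not the Fermat surface, so case (2)
gives its group.
This also covers 8A when $p=3$.
For $p\ne2,3$, the only group in (1)--(3) with an element of order $8$
is the cyclic group $8$, so this is the group of the 8A surface.

Now let $X$ lie on no stratum of dimension $0$.
Then its group is one of the following, and it lies on precisely the
strata of Table~\ref{tbl:main} shown.
\[
\renewcommand{\arraystretch}{1.15}
\begin{array}{c|c|l}
G & \text{Own stratum} & \text{Other strata}\\ \hline
1 & \text{1A} & \\
2 & \text{2A} & \text{1A}\\
2^2\text{ or }2^4 & \text{2B} & \text{1A, 2A}\\
\frakS_3 & \text{3D} & \text{1A, 2A}\\
4 & \text{4A} & \text{1A, 2A}\\
\frakS_4 & \text{4B} & \text{1A, 2A, 2B, 3D}\\
\frakS_3\times\frakS_2 & \text{6E} & \text{1A, 2A, 2B, 3D}\\
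2^3\rtimes\frakS_4 & \text{4A}=\text{4B}=\text{6E} & \text{1A, 2A, 2B, 3D}\\
\calH_3(3)\rtimes2 & \text{3A} & \text{1A, 2A, 3D}
\end{array}
\]
All lines but the last are read from Propositions~\ref{prop:triangle},
\ref{prop:odd} and~\ref{prop:two}.
In the last line, all involutions are conjugate to a reflection.
So an element of even order lies in some $G_T\cong6$, and either it is a
reflection or its square has class 3A.

In each line the other strata have strictly larger dimension than the
group's own stratum.
Let $Z$ be a stratum of positive dimension.
A general member of $Z$ lies on no stratum of smaller dimension, so its
own stratum is $Z$.
Its group is therefore the one that Table~\ref{tbl:main} assigns to $Z$.
\end{proof}

\end{document}
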